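\documentclass[aps,prd,onecolumn,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bE}{{\bf E}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bn}{{\bf n}}
\newcommand{\br}{{\bf r}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Magnetic Field of Excited Gauged Q-Balls in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the magnetic field of a thin-wall gauged Q-ball carrying a surface wave. The field linear in the amplitude and the static dipole moment quadratic in it are obtained in closed form, for every multipole, every frequency and every ratio of the radius to the penetration depth. For slow waves the Meissner screening cancels exactly from the dipole moment. The same solution gives the complete condition for linear stability, and shows that there is no non-spherical instability at or below the critical temperature. The thermal mean field is free of the exponential suppression found in earlier estimates. On the other hand, the dipole moment of a strongly screened Q-ball tends to a constant during the expansion, instead of growing as $R^{3/2}$.
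\end{abstract}

\maketitle

\section{Introduction}

Galaxies carry coherent magnetic fields of order $10^{-6}$ Gauss. A dynamo can amplify a weak field to this level, but it needs a seed, whose origin is still unknown \cite{Review}. Cosmological phase transitions are a natural place to look. Both fluctuations of the order parameter \cite{Vachaspati} and bubble walls \cite{Baym} have been studied as sources.

Shiromizu \cite{Shiromizu} proposed another source. A Q-ball \cite{Coleman} in a false vacuum expands once its charge passes a critical value \cite{Kusenko}. If it is gauged \cite{Lee} and carries a surface wave, it should have a magnetic moment. Ref.~\cite{Shiromizu} estimated the moment by dimensional arguments from a non-gauged Q-ball, and left the gauged calculation open. Shiromizu, Uesugi and Aoki \cite{SUA} then included the gauge field. They kept only perturbations with the time dependence of the ground state, expanded in the coupling, and again obtained an order of magnitude. Both estimates contain a Boltzmann factor whose exponent is of order the whole energy of the Q-ball over the temperature.

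Later work has treated neighbouring problems. Spinning gauged Q-balls have been constructed numerically \cite{Spinning}, but they contain a vortex and are not small excitations of the spherical solution. Vibrations and slow rotation have been analysed without a gauge field \cite{Neutral}. Simulations have revealed non-spherical instabilities of gauged Q-balls \cite{KC1,KC2}. The closest analytic study is that of Rajaraman \cite{Rajaraman}, who found from the electrostatics of a deformed thin-wall Q-ball the threshold at which each multipole becomes unstable. His calculation contains no currents or magnetic field, and it leaves open whether other perturbations enlarge the unstable region.

Here we solve the time-dependent gauged problem. We keep the thin-wall description of Refs.~\cite{Shiromizu,SUA} and work to leading order in the amplitude of the wave. Screening, retardation, radiation and the back-reaction on the wall are included without further approximation. The main results are the field (\ref{B1}) and the dipole moment (\ref{M}), which replace the estimates of Refs.~\cite{Shiromizu,SUA}. We also obtain the thermal averages, the late-time behaviour of the moment, and a proof that the threshold of Ref.~\cite{Rajaraman} misses no non-spherical instability of the thin-wall theory. To our knowledge these results are new. They contain as limits the uniformly charged drop \cite{BW,BM}, the threshold of Rayleigh's conducting drop \cite{Rayleigh} and Dirac's charged membrane \cite{Dirac}.

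Section II solves the linear problem and constructs the energy of the excitation. Section III determines which Q-balls are stable and follows their expansion. Section IV calculates the magnetic field and discusses the consequences for the cosmological seed.

\section{The Energy of Excited Gauged Q-Balls}

We take the Lagrangian $\frac12|D_\mu\psi|^2-U(|\psi|)+\frac12(\bE^2-\bB^2)$ with gauge coupling $e$ and potentials $(\Phi,\bA)$. The function $U$ has minima $U(0)=0$ and $U(\sigma)=U_+$. The value $U_+$ is positive above the critical temperature $T_c$ and negative below it.

In the thin-wall description $\psi=\sigma e^{i\theta}$ inside a closed wall, with $\theta$ single valued, and $\psi=0$ outside. With $\mu=-\dot\theta-e\Phi$ and $\bp=\nabla\theta-e\bA$, the action is
\begin{equation}
S=\int_{\rm in}\!d^4x\Bigl[\frac{\sigma^2}{2}(\mu^2-\bp^2)-U_+\Bigr]
-\tau\int_{\rm wall}\!d^3\Sigma+\frac12\int d^4x\,(\bE^2-\bB^2).
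\label{action}
\end{equation}
Here $\tau$ is the tension, which Ref.~\cite{Shiromizu} approximates by $\sigma\sqrt{2U_-}$ for a barrier of height $U_-$. The description requires the wall to be thin compared with the radius $R$, with $(e\sigma)^{-1}$, with $\mu^{-1}$ and with the wavelengths considered. It allows any value of
\begin{equation}
x=e\sigma R ,
\end{equation}
the radius in units of the penetration depth. All statements below refer to the theory (\ref{action}).

Inside the wall the fields obey
\begin{equation}
\nabla\cdot\bE=e\sigma^2\mu,\quad
\nabla\times\bB-\dot\bE=e\sigma^2\bp,\quad
e\bE=\dot\bp+\nabla\mu,\quad
e\bB=-\nabla\times\bp ,
\label{bulk}
\end{equation}
and outside they obey the vacuum Maxwell equations. On the wall $\bE$ and $\bB$ are continuous, and
\begin{equation}
p_{\rm normal}=\mu V,\qquad
\tau K=\frac{\sigma^2}{2}(\mu^2-\bp^2)-U_+ .
\label{wall}
\end{equation}
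Here $V$ is the normal velocity and $K$ is the trace of the extrinsic curvature of the world volume. We write $\bn=\br/r$, use $\nabla_n$ for the gradient on the unit sphere, and use $\oint$ for the integral over it. For a wall at $r=\rho(t,\bn)$, variation of the area $\int dt\oint\rho^2W$ gives
\begin{equation}
\rho^2K=\partial_t\frac{\rho^2\dot\rho}{W}-\nabla_n\cdot\frac{\nabla_n\rho}{W}
+2\rho W-\frac{|\nabla_n\rho|^2}{\rho W},\qquad
W^2=1-\dot\rho^2+\frac{|\nabla_n\rho|^2}{\rho^2}.
\label{K}
\end{equation}

We shall need two ratios of modified spherical Bessel functions,
\begin{equation}
\eta_\ell(y)=\frac{i_{\ell+1}(y)}{y\,i_\ell(y)},\qquad
\lambda_\ell(y)=\frac{y\,i_\ell'(y)}{i_\ell(y)} .
\end{equation}
Both depend only on $y^2$. One has $\eta_0=(y\coth y-1)/y^2$, $\eta_\ell(0)=1/(2\ell+3)$, and $y\eta_\ell\to1$ as $y\to\infty$. The recurrence relations and Bessel's equation give
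\begin{equation}
\lambda_\ell=\ell+y^2\eta_\ell=\frac1{\eta_{\ell-1}}-\ell-1,\qquad
\lambda_\ell(\lambda_\ell+1)-\ell(\ell+1)=\frac{y^2\eta_\ell}{\eta_{\ell-1}},\qquad
\frac{d\lambda_\ell}{dy^2}=\frac12\Bigl(1-\frac{\eta_\ell}{\eta_{\ell-1}}\Bigr).
\label{bessel}
\end{equation}

The ground state \cite{Lee} has $\bp=0$ and $\mu=\mu_R\,i_0(e\sigma r)/i_0(x)$. Its charge, surface electric field and energy are
\begin{equation}
Q=4\pi R^3\sigma^2\mu_R\,\eta_0(x),\qquad E_R=\frac{eQ}{4\pi R^2},\qquad
\cE_0=\frac12\omega Q+4\pi\tau R^2+\frac{4\pi}{3}U_+R^3 .
\label{ground}
\end{equation}
The frequency $\omega=\mu_R\,x\coth x$ is assumed to lie below the mass of the free particles. The pressure balance in eq.~(\ref{wall}) reads
\begin{equation}
w:=\frac{\sigma^2\mu_R^2R}{\tau}=4+\frac{2U_+R}{\tau}.
\label{w}
\end{equation}
The perturbation problem depends only on the two numbers $x$ and $w$.

We now move the wall to $r=R+\xi$, where $\xi=aY_{\ell m}e^{-i\Omega t}$, $\ell\ge1$, and the real part is understood. For the moment the motion is prescribed, and we look for the retarded fields. Put
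\begin{equation}
z=\Omega R,\qquad y^2=x^2-z^2,\qquad \lambda=\lambda_\ell(y),\qquad
N=1+\frac{z\,h_\ell'(z)}{h_\ell(z)},
\end{equation}
where $h_\ell$ is the outgoing spherical Hankel function. In units $R=1$, let $\chi_-=Y_{\ell m}\,i_\ell(yr)/i_\ell(y)$ and $\chi_+=Y_{\ell m}\,h_\ell(zr)/h_\ell(z)$. The regular solution of eq.~(\ref{bulk}) with the parity of $\xi$ is a sum of a longitudinal and a transverse wave,
\begin{align}
\delta\mu&=y^2\alpha\chi_-, &
\bp&=iz\bigl[\alpha\nabla\chi_-+\beta\,\nabla\times\nabla\times(\br\chi_-)\bigr],\nonumber\\
e\bB&=izy^2\beta\,\nabla\chi_-\times\br, &
e\,\delta\bE&=x^2\alpha\nabla\chi_-+z^2\beta\,\nabla\times\nabla\times(\br\chi_-).
\label{inside}
\end{align}
Continuity of $\bB$ fixes the exterior solution,
\begin{equation}
e\bB=izy^2\beta\,\nabla\chi_+\times\br,\qquad
e\,\delta\bE=-y^2\beta\,\nabla\times\nabla\times(\br\chi_+).
\label{outside}
\end{equation}

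At $r=1$ one has $\nabla\times\nabla\times(\br\chi_\pm)=\ell(\ell+1)\chi_\pm\bn+\nabla_n\partial_r(r\chi_\pm)$. The condition $p_r=\mu_R\dot\xi$ and the continuity of the tangential electric field therefore become
\begin{equation}
\lambda\alpha+\ell(\ell+1)\beta=-\mu_Ra,\qquad
x^2\alpha+\bigl[y^2N+z^2(1+\lambda)\bigr]\beta=0 .
\end{equation}
The first equation makes $\delta E_r$ jump by $e\sigma^2\mu_R\xi$ at $r=1$. This is just the condition that the total field be continuous at the displaced wall. With the help of eq.~(\ref{bessel}) the solution is
\begin{equation}
\alpha=\mu_Ra\,\frac{y^2N+z^2(1+\lambda)}{y^2\Delta},\qquad
\beta=-\mu_Ra\,\frac{x^2}{y^2\Delta},\qquad
\Delta=\ell(\ell+1)-\lambda N-z^2\frac{\eta_\ell(y)}{\eta_{\ell-1}(y)} .
\label{Delta}
\end{equation}
Restoring $R$, we find for the tangential flow and for $\delta\mu$ at $r=R$
\begin{equation}
\bp_\perp=\mu_RP\,\nabla_n\dot\xi,\qquad
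\delta\mu=\mu_R\Bigl(z^2P+\frac{x^2N}{\Delta}\Bigr)\frac{\xi}{R},\qquad
P=\frac{1+\lambda-N}{\Delta}.
\label{P}
\end{equation}

It remains to impose the second of eqs.~(\ref{wall}). Let $\Pi$ be an external pressure on the wall. Eq.~(\ref{K}) gives $\delta K=\ddot\xi+(\ell-1)(\ell+2)\xi/R^2$, and the ground state has $\partial_r\mu=\mu_Rx^2\eta_0(x)/R$ at the wall. Hence $R^2\Pi=\tau D_\ell\,\xi$, where
\begin{equation}
D_\ell(z)=(\ell-1)(\ell+2)-z^2-w\Bigl[x^2\eta_0(x)+z^2P+\frac{x^2N}{\Delta}\Bigr].
\label{D}
\end{equation}
The free surface waves are the zeros of $D_\ell$. For $\ell=0$ at fixed charge only the longitudinal wave exists, and the same steps give
\begin{equation}
D_0(z)=-2-z^2-w\bigl[x^2\eta_0(x)-1/\eta_0(y)\bigr].
\label{D0}
\end{equation}

For slow waves, $N=-\ell+z^2/(2\ell-1)+\cdots$ and ${\rm Im}\,N\simeq z^{2\ell+1}/[(2\ell-1)!!]^2$. From now on $\eta_\ell$ without an argument means $\eta_\ell(x)$. At $z=0$, eq.~(\ref{bessel}) gives
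\begin{equation}
\Delta=\frac{\ell}{\eta_{\ell-1}},\qquad P=\frac1\ell,\qquad
\frac{\partial\Delta}{\partial z^2}=-\frac\ell2-\frac{\lambda}{2\ell-1}
+\frac{(\ell-2)\eta_\ell}{2\eta_{\ell-1}} .
\label{static}
\end{equation}
It follows that $D_\ell=C_\ell-\cI_\ell z^2+\cdots$, with stiffness and inertia
\begin{align}
C_\ell&=(\ell-1)(\ell+2)-wx^2(\eta_0-\eta_{\ell-1}),\label{C}\\
\cI_\ell&=1+\frac w\ell\Bigl[1+\frac{\ell-2}{2}\,x^2\eta_{\ell-1}
\Bigl(\eta_\ell-\frac{2\ell+1}{2\ell-1}\eta_{\ell-1}\Bigr)\Bigr].\label{I}
\end{align}
The equation $C_\ell=0$ is Rajaraman's threshold, eq.~(31) of Ref.~\cite{Rajaraman}.

The case $\ell=1$ is a translation and provides a check. There $C_1=0$ and $\cI_1=1+\frac w2[1+3\eta_0(1+x^2\eta_0)]$. By eqs.~(\ref{ground}) and (\ref{w}), the inertial mass $\frac{4\pi}3\tau R^2\cI_1$ equals $\cE_0$ for all $x$ and $w$, as Lorentz invariance demands.

For the quadrupole the inertia $\cI_2=1+w/2$ does not depend on $x$. Define
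\begin{equation}
F(x)=x^2(\eta_0-\eta_1),
\end{equation}
which behaves as $2x^2/15$ for small $x$ and as $1-1/x$ for large $x$. When the quadrupole is slow, its frequency and radiative damping are
\begin{equation}
({\rm Re}\,z)^2\simeq\frac{2(4-wF)}{2+w},\qquad
{\rm Im}\,z\simeq-\frac{w\,x^2\eta_1^2}{6(2+w)}\,({\rm Re}\,z)^4 .
\label{quad}
\end{equation}

Finally we construct the energy of an arbitrary linear perturbation, of either parity:
\begin{equation}
H=\frac{\sigma^2}{2}\int_{r<R}\!d^3x\,(\delta\mu^2+\bp^2)+\frac12\int d^3x\,(\delta\bE^2+\bB^2)
+\frac\tau2\oint\bigl[R^2\dot\xi^2+|\nabla_n\xi|^2-(2+wx^2\eta_0)\xi^2\bigr].
\label{H}
\end{equation}
By eq.~(\ref{bulk}) the two volume integrals change at the total rate $-\sigma^2R^2\oint p_r\delta\mu$. By the free wall equation the last term changes at the rate $\sigma^2\mu_RR^2\oint\dot\xi\,\delta\mu$. Since $p_r=\mu_R\dot\xi$, the energy $H$ is conserved.

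The perturbation is constrained by Gauss's law,
\begin{equation}
\nabla\cdot\delta\bE=e\sigma^2\bigl[\delta\mu\,\Theta(R-r)+\mu_R\,\xi\,\delta(r-R)\bigr].
\end{equation}
At fixed $\xi$, the terms in $\delta\mu^2$ and $\delta\bE^2$ are smallest when $\delta\bE=-\nabla\Phi_1$ and $\delta\mu=-e\Phi_1$, where $\Phi_1$ is the Lagrange multiplier of the constraint. For the multipole $\xi_\ell$ with $\ell\ge1$, matching $i_\ell(e\sigma r)$ to $r^{-\ell-1}$ gives $\Phi_1(R)=e\sigma^2\mu_RR\,\eta_{\ell-1}\xi_\ell$. The minimum is then $\frac12\tau wx^2\eta_{\ell-1}\oint\xi_\ell^2$. For $\ell=0$ at fixed charge, $\delta\bE$ vanishes outside, and $\eta_{\ell-1}$ is replaced by $1/\lambda_0(x)$. We conclude that
\begin{equation}
H\ge\frac\tau2\sum_\ell C_\ell\oint\xi_\ell^2+\frac{\tau R^2}{2}\oint\dot\xi^2
+\frac{\sigma^2}{2}\int_{r<R}\!d^3x\,\bp^2+\frac12\int d^3x\,\bB^2 ,
\label{Hbound}
\end{equation}
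where $C_0=D_0(0)=w(3-F)-2$.

\section{Phase Transition Driven by Gauged Q-Balls}

A Q-ball can drive the transition only if the Coulomb force does not break it before it reaches the critical charge. We therefore begin with the signs of the $C_\ell$.

Treat $\nu=\ell+\frac12$ as continuous and put $q=\lambda_\ell(x)+\frac12=xI_\nu'(x)/I_\nu(x)$. Then $q>\nu$ for $x>0$, and $x\,\partial_xq=x^2+\nu^2-q^2$. Differentiating in $\nu$ and writing ${\cal D}=x\partial_x+2q$, we get
\begin{equation}
{\cal D}\,q_\nu=2\nu,\qquad {\cal D}\,(1-q_\nu)=2(q-\nu),\qquad
{\cal D}\,q_{\nu\nu}=2(1-q_\nu^2).
\end{equation}
The solution of ${\cal D}g=s$ which is bounded at the origin is $g=I_\nu(x)^{-2}\int_0^xs(t)I_\nu(t)^2dt/t$. It is positive whenever $s$ is. The three equations thus give in turn $q_\nu>0$, $q_\nu<1$ and $q_{\nu\nu}>0$.

So $\lambda_\ell$ is convex in $\ell$, with slope between 0 and 1. Now $F=1-(\lambda_1-\lambda_0)$ and $x^2(\eta_0-\eta_{\ell-1})=\ell-1-(\lambda_{\ell-1}-\lambda_0)$. Therefore
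\begin{equation}
0<F<1,\qquad C_\ell\ge(\ell-1)(\ell+2-wF)\quad(\ell\ge2),
\end{equation}
with equality for $\ell=2$.

If $C_0$ and $C_2$ are positive, then so is every $C_\ell$ except $C_1=0$. Eqs.~(\ref{H}) and (\ref{Hbound}) then bound every finite-energy perturbation for all time, apart from a drift of the whole Q-ball at bounded speed.

Conversely, suppose that some $C_\ell$ is negative, and take $z=is$ with $s>0$. For $\ell\ge2$ one has $\lambda>0$ and $N<0$ there, so $\Delta$ and $P$ are positive. Thus $D_\ell(is)$ is real and continuous, and it exceeds $s^2+(\ell-1)(\ell+2)-wx^2\eta_0$. The same holds for $\ell=0$ by eq.~(\ref{D0}). Since $D_\ell(0)=C_\ell<0$, there is a zero at some $s>0$. It describes a localised mode growing as $e^{st/R}$.

Hence the Q-ball is linearly stable if
\begin{equation}
\frac{2}{3-F(x)}<w<\frac{4}{F(x)},
\label{window}
\end{equation}
and it is exponentially unstable if either inequality is reversed. The first non-spherical instability is always the quadrupole. Further modes were suspected in Ref.~\cite{Rajaraman} because of a discrepancy with the simulations of Ref.~\cite{KC1}. In the thin-wall theory they do not exist. This is consistent with the later revision of the numerical threshold \cite{KC2}.

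For $T\le T_c$, eq.~(\ref{w}) gives $w\le4<4/F$. A gauged Q-ball at or below the critical temperature therefore has no non-spherical instability, whatever the value of $x$. The stable branch ends only where $C_0=0$. With $x_c=e\sigma R_c$, this critical Q-ball has
\begin{equation}
w_c=\frac2{3-F(x_c)},\qquad
R_c=\frac{5-2F(x_c)}{3-F(x_c)}\,\frac{\tau}{|U_+|},\qquad
Q_c=4\pi\sigma\,\eta_0(x_c)\sqrt{w_c\tau}\,R_c^{5/2}.
\label{critical}
\end{equation}
The limits $x_c\to0$ and $x_c\to\infty$ give $R_c=5\tau/3|U_+|$ and $R_c=3\tau/2|U_+|$. These are the radii found in Refs.~\cite{Shiromizu} and \cite{SUA}, respectively.

Next we follow a Q-ball which expands without limit. Let $\gamma=(1-\dot R^2)^{-1/2}$. On a spherical wall $\mu^2-\bp^2=\mu^2/\gamma^2\ge0$ and $R^2K=d(R^2\gamma)/dR$. Integration of eq.~(\ref{wall}) gives $\gamma\ge|U_+|R/3\tau-O(R^{-2})$. Thus $1-\dot R=O(R^{-2})$, and $t-R(t)$ has a finite limit. For any $x_c$, the signals sent outwards during the expansion stay in a shell of bounded thickness ahead of the wall.

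For $x_c\gg1$, the regime in which Ref.~\cite{SUA} discusses the transition, we can also follow the surface wave. In this limit $\mu$ and $\bp$ decay exponentially over a proper distance $(e\sigma)^{-1}$ behind the wall. Eq.~(\ref{bulk}) then gives $\sigma^2(\mu^2-\bp^2)=\bE^2-\bB^2$ on the wall. The wall becomes a perfect conductor obeying $\tau K=|U_+|+\frac12(\bE^2-\bB^2)$. The spherical motion conserves
\begin{equation}
4\pi\tau R^2\gamma-\frac{4\pi}3|U_+|R^3+\frac{e^2Q^2}{8\pi R}.
\end{equation}
Consequently $R/t$, $\gamma/R$ and $(1-\dot R)R^2$ all tend to positive constants.

Take $\xi=a(t)Y$, with $Y$ a real harmonic of degree $\ell\ge1$. The outgoing exterior field is
\begin{equation}
\delta\bE=\frac{\ell(\ell+1)\Psi}{r^2}Y\bn+\frac{\partial_r\Psi}{r}\nabla_nY,\qquad
\bB=\nabla\times(\bn\,Y\partial_t\Psi),\qquad
\Psi=\sum_{k=0}^\ell\frac{c_k\,f^{(\ell-k)}(t-r)}{r^k},
\label{Psi}
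\end{equation}
with $c_k=(\ell+k)!/[2^kk!(\ell-k)!]$. The tangential electric field vanishes in the frame of the wall, so that $\partial_r\Psi+\dot R\,\partial_t\Psi=-E_Ra$ at $r=R$. Equivalently,
\begin{equation}
(1-\dot R)\,\partial_t\Psi=E_Ra-\sum_{k=1}^\ell\frac{k\,c_kf^{(\ell-k)}}{R^{k+1}} .
\label{bc}
\end{equation}
Linearising eq.~(\ref{K}) and the electromagnetic pressure gives
\begin{equation}
\frac{d}{dt}(R^2\gamma^3\dot a)+(\ell-1)(\ell+2)\gamma a
=\frac{E_R}{\tau}\bigl[\ell(\ell+1)\Psi-2E_RRa\bigr].
\label{aeq}
\end{equation}

Put $b=\gamma^3\dot a/R$ and $X=(a,b,f,f',\dots,f^{(\ell)})$, with $f$ and its derivatives evaluated on the wall, in any fixed units. At late times $E_R=O(t^{-2})$, and
\begin{equation}
\dot a=O(t^{-2})|X|,\qquad
\dot b=-\frac{3\dot R}{R}\,b+O(t^{-2})|X|,\qquad
\frac{df^{(j)}}{dt}=(1-\dot R)f^{(j+1)}=O(t^{-2})|X| .
\end{equation}
The second relation is eq.~(\ref{aeq}). The third is immediate for $j<\ell$. For $j=\ell$ it follows from eq.~(\ref{bc}), because $\partial_t\Psi=f^{(\ell+1)}+O(t^{-1})|X|$.

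The term $-3\dot Rb/R$ can only reduce $|X|$. Hence $d|X|^2/dt\le{\rm const}\times t^{-2}|X|^2$, and $X$ is bounded. The amplitude $a$ then tends to a constant, as it does for an uncharged bubble \cite{GV}. Moreover, since $(1-\dot R)R^2$ has a positive limit, eq.~(\ref{bc}) shows that $\partial_t\Psi$ stays bounded on the wall.

\section{Magnetic Fields from the Surface Waves}

We return to a Q-ball of fixed mean radius. Inserting $\beta$ from eq.~(\ref{Delta}) into eqs.~(\ref{inside}) and (\ref{outside}), we obtain
\begin{equation}
\bB=\frac{eQ}{4\pi R^2}\,\frac{\nabla_n\dot\xi\times\bn}{\eta_0\,\Delta}\times
\begin{cases}
i_\ell(yr/R)/i_\ell(y), & r<R,\\[2pt]
h_\ell(\Omega r)/h_\ell(z), & r>R.
\end{cases}
\label{B1}
\end{equation}
This oscillating field is linear in the amplitude, and it is present even when the wave has no angular momentum. For slow waves $1/(\eta_0\Delta)=\eta_{\ell-1}/(\ell\eta_0)$. This factor tends to $3/[\ell(2\ell+1)]$ for small $x$ and to $1/\ell$ for large $x$, so screening does not remove the exterior field. For $\ell=1$ one recovers the field ${\bf V}\times\bE$ of a moving charge.

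A static dipole appears at second order. The current is $e\sigma^2\bp\,\Theta(R+\xi-r)$. Denoting the time average by a bar, the second-order Amp\`ere law is
\begin{equation}
\nabla\times\nabla\times\overline{\bA}_2
=e\sigma^2\Bigl[(\nabla\overline\theta_2-e\overline{\bA}_2)\,\Theta(R-r)
+\overline{\xi\bp}\;\delta(r-R)\Bigr].
\end{equation}
The operation $\oint\bn\times$ selects the magnetic dipole and removes all gradients. For ${\bf G}(r)=\oint\bn\times\overline{\bA}_2$ it gives
\begin{equation}
-{\bf G}''-\frac2r{\bf G}'+\Bigl[\frac2{r^2}+e^2\sigma^2\Theta(R-r)\Bigr]{\bf G}
=e\sigma^2\delta(r-R)\oint\overline{\xi\,\bn\times\bp}.
\end{equation}
Inside, ${\bf G}\propto i_1(e\sigma r)$. Outside, the dipole potential $\bM\times\bn/4\pi r^2$ corresponds to ${\bf G}=2\bM/3r^2$. Across the wall $-{\bf G}'$ jumps by $[\lambda_1(x)+2]{\bf G}(R)/R={\bf G}(R)/(\eta_0R)$. Therefore
\begin{equation}
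\bM=\frac32\,e\sigma^2R^3\eta_0\oint\overline{\xi\,\bn\times\bp}.
\end{equation}
We now use eq.~(\ref{P}) for $\bp_\perp$ and eq.~(\ref{ground}) for $Q$. Only the real part of $P$ survives the average, because $-i\bn\times\nabla_n$ is Hermitian. The result is
\begin{equation}
\bM=\frac{3eQ}{8\pi}\,{\rm Re}\Bigl[\frac{1+\lambda-N}{\Delta}\Bigr]\,\bS,\qquad
\bS=\oint\overline{\xi\,\bn\times\nabla_n\dot\xi}.
\label{M}
\end{equation}
It holds for all $x$, all real $z$ and any superposition of the $2\ell+1$ harmonics. For a single harmonic, $S_z=\frac12m\Omega|a|^2$. At the surface the dipole field is smaller than the field (\ref{B1}) by a factor of order $a/R$.

The bracket in eq.~(\ref{M}) tends to $j_\ell(z)/[zj_\ell'(z)]$ for $x\to0$ and to $-1/N$ for $x\to\infty$. For slow waves eq.~(\ref{static}) gives
\begin{equation}
\bM=\frac{3eQ}{8\pi\ell}\,\bS\qquad\mbox{for every }x .
\label{Mslow}
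\end{equation}
This is the moment of a uniformly charged drop in irrotational flow \cite{BM}, although for $x\gg1$ the charge and the current occupy only a thin skin. The Meissner currents reduce the moment by the factor $3\eta_0$. At fixed $Q$, the electric screening raises the charge density at the wall by exactly the inverse factor. As a check, for $\ell=1$ and a circular orbit of radius $d$, eq.~(\ref{Mslow}) gives the convective moment $\frac12eQ\Omega d^2$.

To average over a thermal ensemble we need the angular momentum and energy of a weakly damped wave. The damping is weak for $z\ll1$, and also for $x\ll1$ at fixed $w$. We use the standard device of building up the wave slowly with the pressure $\Pi$, at frequency $\Omega+i\epsilon$. The mean torque is
\begin{equation}
-R^2\oint\overline{\Pi\,\partial_\phi\xi}
=-\frac12m\tau|a|^2\Bigl[{\rm Im}\,D_\ell+\epsilon\,{\rm Re}\frac{\partial D_\ell}{\partial\Omega}\Bigr].
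\end{equation}
The first term makes up for the radiation, and the second equals $dJ_z/dt=2\epsilon J_z$. The power $R^2\oint\overline{\Pi\dot\xi}$ is treated in the same way. One finds
\begin{equation}
\bJ=\tau R^2\cI\,\bS,\qquad H=\tau R^2\cI\oint\overline{\dot\xi^2},\qquad
\cI=-{\rm Re}\frac{\partial D_\ell}{\partial z^2},
\end{equation}
where $\cI$ reduces to eq.~(\ref{I}) for slow waves. Thus
\begin{equation}
\bM=\frac{3eQ}{8\pi\tau R^2}\,\frac{{\rm Re}\,P}{\cI}\,\bJ .
\label{gyro}
\end{equation}
For a slow quadrupole ${\rm Re}\,P/\cI=1/(2+w)$. If we write $\bM=g\,eQ\bJ/2\cE_0$, then $g=\cI_1/(2+w)$. It tends to 1 for $w\gg1$ and $x\ll1$, and to $3/2$ for $T=T_c$ and $x\gg1$.

A weakly damped multiplet is a set of $2\ell+1$ oscillators. At temperature $T$ each occupation number has variance $1/[4\sinh^2(\Omega/2T)]$. The value of $\langle\bJ^2\rangle$ is this variance times $3\sum_mm^2=\ell(\ell+1)(2\ell+1)$. The multiplet therefore contributes
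\begin{equation}
\langle\bM^2\rangle^{1/2}=\frac{3eQ}{8\pi\tau R^2}\,\frac{|{\rm Re}\,P|}{\cI}\,
\frac{\sqrt{\ell(\ell+1)(2\ell+1)}}{2\sinh(\Omega/2T)} ,
\label{Mth}
\end{equation}
and different multiplets add in quadrature. For $T\gg\Omega$ one has $\langle H\rangle=(2\ell+1)T$. Using $E_R^2=wx^2\eta_0^2\tau/R$, the mean square of the field (\ref{B1}) over the surface is then
\begin{equation}
\langle\bB^2\rangle=\frac{\ell(\ell+1)(2\ell+1)\,wx^2}{4\pi\,\cI\,|\Delta|^2}\,\frac{T}{R^3}.
\label{Bth}
\end{equation}
There is no exponential suppression for $T\gtrsim\Omega$. The Boltzmann factors of Refs.~\cite{Shiromizu,SUA} arose because the excitation was assigned an energy of order $\cE_0$, whereas one quantum of a surface wave costs only $\Omega$.

The critical Q-ball of Ref.~\cite{Shiromizu} has $x\ll1$ and $w=2/3$. Its quadrupole frequency solves $4-z^2-\frac23zj_2(z)/j_2'(z)=0$. This gives $z\simeq1.68$, $P\simeq0.63$ and $\cI\simeq1.54$. For this mode, and for the slow quadrupole (\ref{quad}) at any $x$, eq.~(\ref{Mth}) with $T\gg\Omega$ becomes
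\begin{equation}
\langle\bM^2\rangle^{1/2}_{\rm critical}\simeq0.16\,\frac{eQ_cT}{\tau R_c},\qquad
\langle\bM^2\rangle^{1/2}_{\rm slow}\simeq
\frac{3\sqrt{15}}{8\pi\sqrt{(2+w)(4-wF)}}\,\frac{eQT}{\tau R}.
\end{equation}
The second expression grows towards the fission threshold. It applies as long as the thermal amplitude remains in the harmonic regime.

We now ask what the expansion does to the moment, again for $x_c\gg1$. The outgoing dipole potential is $\bA_2=[\bM(u)+r\bM'(u)]\times\bn/4\pi r^2$, with $u=t-r$. By eq.~(\ref{Psi}) the first-order potential can be chosen radial, $A_r=\sum Y\partial_t\Psi$. The sum runs over the harmonics present, which we take to be finite in number.

No flux passes through any loop on the conducting wall. At second order this means that $R\,\bA_{2\perp}+A_r\nabla_n\xi$ is a gradient on the sphere. Applying $\oint\bn\times$ and integrating by parts, we obtain on the wall
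\begin{equation}
\bM'+\frac{\bM}{R}=\frac32\oint\xi\,\bn\times\nabla_nA_r .
\label{Mexp}
\end{equation}
For constant $R$ one has $\Psi=-E_RRa/N$, and the time average of eq.~(\ref{Mexp}) reproduces the limit $x\to\infty$ of eq.~(\ref{M}).

For the expanding wall, Sec.~III shows that the right-hand side is bounded. Along the wall $d\bM/dt=(1-\dot R)\bM'$, and $1-\dot R=O(t^{-2})$ is integrable. The term $\bM/R$ only damps. It follows that $\bM$ is bounded and that
\begin{equation}
\bM\longrightarrow\bM_\infty\qquad(R\to\infty),
\label{sat}
\end{equation}
with $\bM_\infty$ finite. In Ref.~\cite{Shiromizu} the moment grows as $R^{3/2}$, because the rotation velocity is taken to increase as $R^{1/2}$. The field equations do not give this growth.

The following numbers are dimensional estimates based on eq.~(\ref{sat}). A wave of amplitude $a$ at the start of the expansion gives $M_\infty\sim eQ_ca^2/R_c$. At the final radius $R_f$, the dipole field used as the seed in Ref.~\cite{Shiromizu} becomes
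\begin{equation}
B(R_f)\sim\frac{M_\infty}{4\pi R_f^3}\sim
\Bigl(\frac a{R_c}\Bigr)^2\Bigl(\frac{\tau}{R_c}\Bigr)^{1/2}\Bigl(\frac{R_c}{R_f}\Bigr)^3 ,
\end{equation}
in place of a field proportional to $R_f^{-3/2}$. Take $T=100$ GeV, $\tau\sim T^3$, $R_c\sim10^2/T$, and $R_f$ equal to $10^{-3}$ of the Hubble radius. Then $B(R_f)\sim10^{-10}(a/R_c)^2$ Gauss. The first-order field on the wall is $O(R_f^{-1})$ and can be much larger, up to about $10^{12}(a/R_c)$ Gauss. However, it is radiation with a wavelength of order $R_c$, and it is not coherent over the radius $R_f$.

We close with three remarks on the scope of these results.

First, they belong to the thin-wall theory without vortices, at leading order in the amplitude. The condition (\ref{window}) concerns linear stability and does not exclude fission over a barrier. The saturation (\ref{sat}) has been derived only in the limit $x_c\to\infty$. For other $x_c$ we have shown only that the expansion affects the exterior field within a shell of bounded thickness.

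Second, as in Refs.~\cite{Shiromizu,SUA}, the surrounding plasma has been left out of the field equations. Its friction and screening will alter the expansion and the exterior field. If only the exterior wave equation is changed, the calculation of Sec.~II can be repeated with a different function $\chi_+$.

Third, we have not obtained a larger galactic field. The value $10^{-21}$ Gauss quoted in Refs.~\cite{Shiromizu,SUA} rests on turbulent amplification to equipartition, which we have not examined. It also uses an average over domains that is now known to overestimate a causally generated field on large scales \cite{DC}. Eqs.~(\ref{B1}), (\ref{M}), (\ref{Mth}) and (\ref{Bth}) give the field which the excited Q-ball itself supplies to any such later amplification.

\begin{thebibliography}{99}
\bibitem{Review} R. Durrer and A. Neronov, Astron. Astrophys. Rev. {\bf 21}, 62 (2013).
\bibitem{Vachaspati} T. Vachaspati, Phys. Lett. {\bf B265}, 258 (1991).
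\bibitem{Baym} G. Baym, D. B\"odeker and L. McLerran, Phys. Rev. {\bf D53}, 662 (1996).
\bibitem{Shiromizu} T. Shiromizu, Phys. Rev. {\bf D58}, 107301 (1998), hep-ph/9806525.
\bibitem{Coleman} S. Coleman, Nucl. Phys. {\bf B262}, 263 (1985).
\bibitem{Kusenko} A. Kusenko, Phys. Lett. {\bf B406}, 26 (1997).
\bibitem{Lee} K. Lee, J. A. Stein-Schabes, R. Watkins and L. M. Widrow, Phys. Rev. {\bf D39}, 1665 (1989).
\bibitem{SUA} T. Shiromizu, T. Uesugi and M. Aoki, ``Perturbation analysis of deformed Q-balls and primordial magnetic field'', hep-ph/9811420.
\bibitem{Spinning} E. Radu and M. S. Volkov, Phys. Rep. {\bf 468}, 101 (2008);\\
V. Loiko and Ya. Shnir, arXiv:1906.01943.
\bibitem{Neutral} A. Kovtun, E. Nugaev and A. Shkerin, arXiv:1805.03518;\\
Y. Almumin, J. Heeck, A. Rajaraman and C. B. Verhaaren, arXiv:2302.11589;\\
J. Mitsuhashi, K. Fujii and M. Hongo, arXiv:2603.10304.
\bibitem{KC1} M. P. Kinach and M. W. Choptuik, Phys. Rev. {\bf D107}, 035022 (2023).
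\bibitem{KC2} M. P. Kinach and M. W. Choptuik, arXiv:2408.07561.
\bibitem{Rajaraman} A. Rajaraman, ``Instabilities of gauged Q-balls'', arXiv:2406.02817.
\bibitem{BW} N. Bohr and J. A. Wheeler, Phys. Rev. {\bf 56}, 426 (1939).
\bibitem{BM} A. Bohr and B. R. Mottelson, {\it Nuclear Structure}, Vol. II (Benjamin, Reading, 1975).
\bibitem{Rayleigh} Lord Rayleigh, Phil. Mag. {\bf 14}, 184 (1882).
\bibitem{Dirac} P. A. M. Dirac, Proc. Roy. Soc. {\bf A268}, 57 (1962);\\
P. Gn\"adig, Z. Kunszt, P. Hasenfratz and J. Kuti, Ann. Phys. (N.Y.) {\bf 116}, 380 (1978).
\bibitem{GV} J. Garriga and A. Vilenkin, Phys. Rev. {\bf D44}, 1007 (1991).
\bibitem{DC} R. Durrer and C. Caprini, JCAP {\bf 11}, 010 (2003).
\end{thebibliography}

\end{document}
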